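\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cornn}{Corollary}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\SL}{{\rm SL}}

\begin{document}

\title{A criterion for the Frobenius splitting of spherical embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/H$ be a spherical homogeneous space in characteristic $p>0$, with $H$ an arbitrary subgroup scheme. We give a necessary and sufficient condition, valid for every $p$, for all embeddings of $G/H$ to be Frobenius split compatibly with their $G$-stable closed subvarieties. We do the same for canonical splittings. For $p\ge5$ both conditions can be read off from the weights of the colours. When the first condition holds, all embeddings have rational toroidal resolutions, all orbit closures are strongly $F$-regular, and semi-ample line bundles satisfy the usual vanishing theorems.
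\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $G$ is a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, and $H$ is a closed subgroup scheme, possibly non-reduced, for which $G/H$ is spherical. Embeddings of $G/H$ are understood to be normal and equivariant. Frobenius splittings of such embeddings were constructed for groups in \cite{Str,Rit}, for reductions modulo large primes in \cite{BI}, for wonderful symmetric varieties in \cite{DCS}, and for spaces induced from groups in \cite{T1}. For group embeddings $F$-regularity is known as well \cite{BT,HT}, and further splittings of symmetric embeddings were recently found in \cite{BS}. On the other hand, most complete homogeneous spaces with non-reduced stabiliser are not split \cite{Lau}.

Tange \cite[Thm.~2.1]{T2} proved compatible splitting, existence of rational resolutions and cohomology vanishing for all embeddings of $G/H$ under five assumptions (A1)--(A4), (B1). These ask, among other things, for a wonderful compactification which satisfies the local structure theorem and on which certain sections extend from the closed orbit. Under a further assumption (B2) he obtained canonical splittings \cite[Thm.~2.2]{T2}.

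We determine exactly for which $G/H$ the conclusions of these two theorems hold. For the first, the answer is that three conditions must be satisfied:
\begin{itemize}
\item the closed orbits of the complete toroidal embeddings are all isomorphic to one $G$-variety $Y$;
\item $Y$ is Frobenius split (we list all such $Y$);
\item if a simple root $\alpha$ moves two colours, then Knop's degree of inseparability $q_{D,\alpha}$ is, for both of them, the same as for $Y$.
\end{itemize}
For canonical splittings the stabilisers on $Y$ must in addition be reduced. If $p\ge5$, the criterion becomes: \emph{all embeddings are split compatibly with their $G$-stable closed subvarieties if and only if $q_{D,\alpha}$ depends only on the connected component of the Dynkin diagram containing $\alpha$}. This simpler form is false for $p=2$ and $p=3$. We also strengthen Tange's conclusions to cover orbit closures and $F$-regularity, and we show that his assumptions (A4), (B1) and (B2) follow from the other three.

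The main difficulty is that no good model of $G/H$ is available at the outset. So we work in the function field and replace closed orbits by residue fields of irrational invariant valuations. This is a form of the horospherical contraction of \cite{Gr}; for Frobenius on valuation rings see \cite{DS}. We then lift sections from the residue field with the Cartier operator. The idea of lifting by the trace of Frobenius is taken from Schwede \cite{Sch1,Sch2}, and the use of a conductor is suggested by Das \cite{Das}. Our lifts have to be regular at all invariant valuations simultaneously.

In Section~\ref{s.prelim} we classify the split complete homogeneous spaces, study the valuations and state the conditions (C1)--(C3). Section~\ref{s.main} contains the criterion (Theorem~\ref{thm.criterion}), its consequences (Theorem~\ref{thm.resolution}) and the version for canonical splittings (Theorem~\ref{thm.canonical}). In Section~\ref{s.odd} we simplify the criterion for odd $p$, and Section~\ref{s.examples} gives examples.

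\section{Preliminaries}\label{s.prelim}
Let $x\in G/H$ be the base point, $B=TU$ a Borel subgroup with $B\cdot x$ open, and $B^-$ the opposite Borel subgroup. Central covers do not affect our statements, so we take $G$ to be the product of a torus and a simply connected semisimple group. An isogeny of $G$ is \emph{without central factor} if it is the identity on the torus and, on each simple factor, a composite of Frobenius morphisms and very special isogenies. We write $U_\beta$ for the root subgroups, $e_\beta^{(j)}$ for the divided powers of root vectors, $P_\alpha$ for the minimal parabolic of a simple root $\alpha$, and $\nabla(\lambda)$ for the induced module of highest weight $\lambda$. We always put $q=p^e$.

\subsection{Frobenius splitting}
Our reference is \cite[Ch.~1, 4]{BK}. Let $X$ be a normal variety with function field $K$. An additive map $\psi:K\to K$ is \emph{$q^{-1}$-linear} if $\psi(f^qg)=f\psi(g)$. A splitting of $X$ is a $p^{-1}$-linear map which preserves $\mc O_X$ and fixes $1$.

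Let $C$ be the Cartier operator on rational forms of top degree. If a form has a pole of order at most $qa$ along a prime divisor, then its image under $C^e$ has a pole of order at most $a$. For a form $\theta\ne0$ put $\Phi_\theta(f)=C(f\theta)/\theta$. The rule $u\theta^{1-q}\mapsto\Phi_\theta^e(u\,\cdot)$ canonically identifies rational sections of $\omega_X^{1-q}$ with $q^{-1}$-linear maps. The sections that are regular on the smooth locus give the maps that preserve $\mc O_X$. If $y_1,\dots,y_m,t_1,\dots,t_r$ is a $p$-basis of $K$ and
\begin{equation}\label{eq.form}
\theta=dy_1\wedge\dots\wedge dy_m\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r},
\end{equation}
then $\Phi_\theta$ sends $(y_1\cdots y_m)^{p-1}$ to $1$ and kills the other monomials $y^bt^a$ with exponents in $[0,p-1]$.

We say that a $q^{-1}$-linear map $\psi$ \emph{respects} a real valuation $v$ if $v(\psi f)\ge v(f)/q$ for all $f$. It then induces a $q^{-1}$-linear map on the residue field. It is enough to check the inequality on a subring with fraction field $K$. For a prime divisor $E$, a $p^{-1}$-linear map respects $\ord_E$ if and only if it preserves the maximal ideal of $\mc O_{X,E}$. Equivalently, its section of $\omega_X^{1-p}$ vanishes to order at least $p-1$ along $E$.

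For strong $F$-regularity, which implies normality and the Cohen--Macaulay property, see \cite{HH}. By \cite[Thm.~3.3]{HH}, a finitely generated domain $S$ is strongly $F$-regular if, for some $s\ne0$, the ring $S[1/s]$ is regular and some $q^{-1}$-linear endomorphism of $S$ sends $s$ to $1$. A projective variety is \emph{globally $F$-regular} if the section ring of an ample line bundle is strongly $F$-regular \cite{Sm}. Its local rings are then strongly $F$-regular.

\subsection{Complete homogeneous spaces}
Let $Y=G/Q$, where $Q\supseteq B^-$ is a subgroup scheme, and let $P\supseteq B$ be the parabolic opposite to $P^-=Q_{\rm red}$. For a root $\beta$ of $R_uP$ let $p^{\nu(\beta)}$ be the order of $Q\cap U_\beta$. The group scheme $Q\cap R_uP$ is the product of the $Q\cap U_\beta$, see \cite{Wen}. Hence the open $B$-orbit of $Y$, the \emph{big cell}, is an affine space with $T$-semi-invariant coordinates of weights $-p^{\nu(\beta)}\beta$. So $\omega_Y^{-1}$ has, up to scalars, a unique $B$-semi-invariant rational section, and its weight is
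$$\kappa_Y=\sum_\beta p^{\nu(\beta)}\beta .$$
For $Q=P^-$ this weight is denoted by $2\rho_P$. If the line bundle $\mc L(\lambda)$ on $G/P^-$ descends to $Y$, then $p^{\nu(\alpha)}$ divides $\la\lambda,\alpha^\vee\ra$ for each simple root $\alpha$ of $R_uP$: the quotient is its degree on the closure of $U_\alpha Q/Q$.

We recall the classification of the $Q$ from \cite{Wen,HL} and \cite[Thm.~2.17]{M1}, \cite[Sect.~1]{M2}. The variety $Y$ is a product over the simple factors of $G$, so let $G$ be simple. Then $Q=\bigcap_\alpha Q^\alpha$, where $\alpha$ runs over the simple roots of $R_uP$ and $Q^\alpha_{\rm red}$ is the maximal parabolic not containing $U_\alpha$. With one exception, $Q^\alpha$ is the inverse image of a reduced parabolic under an isogeny without central factor, and the kernels of these isogenies form a chain. For $p\ge5$ the isogeny is the $\nu(\alpha)$-th power of Frobenius. The exception is type $G_2$ with $p=2$ and $\alpha$ short. Let $\beta$ be the long simple root. Then $Q^\alpha$ can also be the inverse image, under a power of Frobenius, of one of two groups $Q_1,Q_2$. For $Q_1$ we have $\nu(2\alpha+\beta)=1$, for $Q_2$ we have $\nu(\alpha)=\nu(\alpha+\beta)=1$, and all other values of $\nu$ are zero. Moreover $G/Q_1\cong\mb P^5$.

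A product of projective varieties is split if and only if its factors are, so the next result describes all split $Y$. For $p\ge5$ it goes back to Lauritzen \cite{Lau}; see also \cite{So}.

\begin{prop}\label{prop.flags}
Let $G$ be simple. Then $Y=G/Q$ is Frobenius split if and only if $Q$ is the inverse image, under an isogeny without central factor, of a reduced parabolic, of $Q_1$ or of $Q_2$. In that case $\kappa_Y-2\rho_P$ is dominant, so $\omega_Y^{-1}$ is ample.
\end{prop}

\begin{proof}
The map $\pi:G/P^-\to Y$ is finite and flat, and a power of the Frobenius of $Y$ factors through it. As $G/P^-$ is split, $Y$ is split if and only if $\mc O_Y$ is a direct summand of $\pi_*\mc O_{G/P^-}$ via the natural map. By duality,
$$\Hom(\pi_*\mc O_{G/P^-},\mc O_Y)=H^0(G/P^-,\mc L(\gamma)),\qquad \gamma=\kappa_Y-2\rho_P=\sum_\beta(p^{\nu(\beta)}-1)\beta .$$

Let $Y$ be split. Then $\gamma$ is dominant. We may assume that $Q\ne G$ and that $Q$ contains no nontrivial kernel from the chain above. Then some $Q^\alpha$ contains none either. If some $Q^\alpha$ is reduced, then $\alpha$ does not occur in $\gamma$. A nonzero dominant weight involves all simple roots, so $\gamma=0$ and $Q$ is reduced. Otherwise we are in the exceptional case, and $Q=Q_i$ or $Q=Q_i\cap Q^\beta$ with $\nu(\beta)\ge1$. In the latter case $\gamma=(2\alpha+\beta)+(2^{\nu(\beta)}-1)\beta$, so $\la\gamma,\alpha^\vee\ra\le1-3<0$, which is impossible.

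For the converse only $G/Q_2$ needs an argument. Here $\gamma=2\alpha+\beta$. In the coordinate ring of the fibre $Q_2/P^-$ the zero weight space is $k\cdot1$. So a $T$-invariant homomorphism $\pi_*\mc O_{G/P^-}\to\mc O_Y$ which is nonzero on this fibre sends $1$ to a nonzero constant. Thus we need the zero weight vector of $\nabla(\gamma)$ to be nonzero on the fibre. Let $w$ be a lowest weight vector of the Weyl module $\nabla(\gamma)^*$. Since $e_\alpha,e_{\alpha+\beta}\in{\rm Lie}(Q_2)$, it suffices that $e_\alpha e_{\alpha+\beta}w\ne0$. The weights of this module are $0$ and the short roots, each with multiplicity one. As $\la\gamma,(\alpha+\beta)^\vee\ra=1$, the vector $e_{\alpha+\beta}w$ spans the weight space of $-\alpha$. The module is generated from $w$ by the $e_\alpha^{(j)}$ and $e_\beta^{(j)}$, so $e_\alpha$ maps that space onto the zero weight space.
\end{proof}

\subsection{Spherical embeddings}
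We use the theory in \cite{K1,Tim}. Put $K=k(G/H)$ and $A=k[B\cdot x]$, and from now on let $P$ be the stabiliser of $B\cdot x$. Let $\Lambda$ be the lattice of weights of $B$-semi-invariants in $K$, let $r$ be its rank, and let $f_\lambda$ be the semi-invariant of weight $\lambda$ with $f_\lambda(x)=1$. The $G$-invariant $\mb Q$-valued valuations of $K$ form a finitely generated cone $\mc V\subseteq\Lambda_{\mb Q}^*$ which contains the image of the antidominant chamber. The \emph{colours} are the $B$-stable prime divisors $D$ of $G/H$, and $\rho_D\in\Lambda^*$ is given by $\lambda\mapsto\ord_Df_\lambda$.

Toroidal embeddings $X$ correspond to fans in $\mc V$, and complete ones to fans with support $\mc V$. A cone $\mc C$ of the fan gives an open subset
$$X_{\mc C}=\Spec\{f\in A\mid v(f)\ge0\text{ for all }v\in\mc C\},$$
and the $G$-translates of these cover $X$. In $X_{\mc C}$ the $G$-orbit attached to $\mc C$ is defined by the $f$ with $v(f)>0$ for $v$ in the relative interior of $\mc C$.

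The letter $\delta$ always denotes an integral combination of colours. Fix a $G$-linearisation of each $\mc O(D)$. Then
$$A(\delta)=H^0(G/H,\mc O(\delta))=\{f\in K\mid(f)+\delta\ge0\}\subseteq A$$
is a rational $G$-module, with action denoted by $*$. On $B$ this is the natural action twisted by a character $\mu(\delta)$, which is additive in $\delta$. For $\delta=(f_\lambda)$ the section $f_\lambda^{-1}$ vanishes nowhere, so
\begin{equation}\label{eq.weights}
\lambda-\mu((f_\lambda))\text{ is a character of }G.
\end{equation}
We have $v(g*f)=v(f)$ for $v\in\mc V$ and $g\in G$. Indeed, the linearised bundle $\mc O(\delta)$ extends to the embedding given by the ray through $v$, and $v$ measures the vanishing of its sections along the boundary divisor. So
$$M(\delta)=\{f\in A(\delta)\mid v(f)\ge0\text{ for all }v\in\mc V\}$$
is a submodule. Its elements are sections of $\mc O(\delta)$ on any complete embedding, so it is finite dimensional and $M(0)=k$. If $\delta\ge0$, then $1\in M(\delta)$.

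A simple root $\alpha$ \emph{moves} $D$ if $P_\alpha D\ne D$. In that case $\la\mu(D),\alpha^\vee\ra$ is the degree of $P_\alpha\times^BD\to G/H$; otherwise it is $0$. The inseparable degree of this map is denoted by $q_{D,\alpha}$. We need the following facts from \cite[Sect.~2]{K2}. The degree is $q_{D,\alpha}$ or $2q_{D,\alpha}$. A simple root moves one or two colours if it is a root of $R_uP$, and none otherwise. If $\alpha$ moves two colours, then both degrees equal the inseparable degrees, $\alpha\in\Lambda_{\mb Q}$, and every simple root that moves one of these colours moves two colours. We call such colours \emph{paired}.

From invariant theory (\cite{Gr}, \cite[App.~D]{Tim}) we use two facts about commutative rational $G$-algebras. Finite generation passes to $U$-invariants. Under a surjection, every $B$-semi-invariant has a $q$-th power which lifts to a $B$-semi-invariant.

\begin{lem}\label{lem.concave}
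Let $0\ne f\in A(\delta)$, let $N$ be the $G$-module it generates, and let $N^n\subseteq A(n\delta)$ be spanned by the $n$-fold products. There are finitely many $\lambda_i\in\Lambda_{\mb Q}$ and $n_i>0$ with $f_{n_i\lambda_i}\in N^{n_i}$ and $v(f)=\min_i\la v,\lambda_i\ra$ for all $v\in\mc V$.
\end{lem}

\begin{proof}
This is a standard argument, cf.\ \cite[Sect.~1]{K1}. Take generators $f_{n_i\lambda_i}\in N^{n_i}$ of $(\bigoplus_nN^n)^U$. We have $v\ge nv(f)$ on $N^n$. The elements with strict inequality form a $G$-stable ideal, and the quotient is a domain which is nonzero in degree one. A power of a $B$-semi-invariant of degree one lifts to some $f_\lambda\in N^n$, and $\la v,\lambda\ra=nv(f)$.
\end{proof}

So $v\mapsto v(f)$ is concave and piecewise linear for $0\neq f\in A$. By continuity, each $v$ in the real cone $\mc V_{\mb R}$ defines a $G$-invariant real valuation of $K$. We call $v$ \emph{generic} if it is injective on $\Lambda_{\mb Q}$. Generic $v$ are dense in $\mc V_{\mb R}$. A map that respects a dense set of $v$ respects all of $\mc V_{\mb R}$. For generic $v$ and $f\in K^\times$ we define $\deg_vf\in\Lambda_{\mb Q}$ by $v(f)=\la v,\deg_vf\ra$. Taking $\delta=-(f)$ in the lemma gives
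\begin{equation}\label{eq.ord}
\ord_Df\le\la\rho_D,\deg_vf\ra\qquad(0\ne f\in A).
\end{equation}

Let $h:X(T)\to\mb R$ be an injective homomorphism which is positive on the simple roots. Then $v=-h|_\Lambda$ is a generic point of $\mc V_{\mb R}$. In the notation of the lemma, a vector of $N$ of $h$-largest weight is $B$-semi-invariant, and $n$ times this weight is the $h$-largest weight of $N^n$. Therefore, with $\lambda=\deg_vf$,
\begin{equation}\label{eq.top}
\lambda\in\Lambda,\quad f_\lambda\in N,\quad\text{and $\lambda+\mu(\delta)$ is the $h$-largest weight of $N$.}
\end{equation}
We fix one such $h$ with $1<h(\alpha)<2$ for all simple $\alpha$ and call its valuation $v_0$.

For generic $v$ let $K_v$ be the residue field. For $\delta\ge0$ let $\ov A_v(\delta)\subseteq K_v$ be the $G$-module of residues of the $f\in A(\delta)$ with $v(f)\ge0$.

\begin{lem}\label{lem.residue}
Let $v$ be generic and $\delta\ge0$.
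\begin{enumerate}[{\rm(i)}]
\item The group $\deg_v(K^\times)$ is a sublattice of $X(T)$ of rank $r$. Each $\lambda$ in it is the degree of some $w$ with $v(b\cdot w-\lambda(b)w)>v(w)$ for all $b\in B$.
\item There is an equivariant embedding $K_v\subseteq k(G/P^-)$ with $K_v=k(Y_v)$, where $Y_v=G/Q_v$ and $(Q_v)_{\rm red}=P^-$. The bundle $\mc L(\mu(\delta))$ descends to $Y_v$. If $\ov\delta$ is the divisor of its $B$-semi-invariant section and $R_v(\delta)=H^0(Y_v,\mc O(\ov\delta))\subseteq K_v$, then $\ov A_v(\delta)\subseteq R_v(\delta)$.
\item The residue map $M(\delta)\to K_v\subseteq k(G/P^-)$ does not depend on $v$.
\item The centre of $v$ on a complete toroidal embedding $X$ is a closed orbit $Z$, and every closed orbit of $X$ is such a centre. The field $k(Z)\subseteq K_v$ contains the residues of $M(\delta)$, and $\mc L(\mu(\delta))$ descends to $Z$. For suitable $X$ we have $Z=Y_v$.
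\end{enumerate}
\end{lem}

\begin{proof}
(i). It suffices to treat $\lambda=\deg_vf$ with $f\in A(\delta')$ for some $\delta'$. Repeat the proof of Lemma~\ref{lem.concave} with this $v$, and let $w\in N$ represent the semi-invariant of degree one. A power of its class lifts to a multiple of $f_{n\lambda}$, so the class has weight $\lambda+\mu(\delta')$.

(ii). A power of a $B$-semi-invariant of $\ov A_v(\delta)$ lifts to a multiple of some $f_\lambda$ with $\la v,\lambda\ra=0$, that is, to a constant. So $\ov A_v(\delta)^U=k\cdot1$. It follows that all weights of $\ov A_v(\delta)$ are $\le\mu(\delta)$ and that the weight space of $\mu(\delta)$ is $k\cdot1$. The projections onto these weight spaces are $B^-$-equivariant and compatible with products. By Frobenius reciprocity they give $G$-maps
$$\ov A_v(\delta)\to\nabla(\mu(\delta))=H^0(G/P^-,\mc L(\mu(\delta))),$$
again compatible with products. They are injective, because they are so on $U$-invariants. Dividing by the image of $1$, we embed the ring $\bigcup_\delta\ov A_v(\delta)$ in $k(G/P^-)$. This ring has fraction field $K_v$: if $f,g\in A$ both have degree $\lambda$ and $n\lambda\in\Lambda$, then $f/g=(fg^{n-1}f_{-n\lambda})/(g^nf_{-n\lambda})$.

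For large $\delta$ the bundle $\mc L(\mu(\delta))$ is ample and $\ov A_v(\delta)$ generates $K_v$. Let $Y_v$ be the image of the finite equivariant morphism from $G/P^-$ defined by this linear system. For any $\delta\ge0$, the morphism defined by $\ov A_v(\delta)$ factors rationally through $Y_v$, hence regularly by homogeneity. The remaining claims follow.

(iii). By \eqref{eq.top}, $\mu(\delta)$ is the $h$-largest weight of $M(\delta)$, so its weight space is $k\cdot1$. Hence a $G$-map $M(\delta)\to\nabla(\mu(\delta))$ is determined by the image of $1$.

(iv). The closed orbits correspond to the cones of dimension $r$. Each such cone contains generic points, and $v$ lies in the interior of one of them, say $\mc C$. A nonnegative concave function on $\mc C$ is either zero or positive on the whole interior. So the centre of $v$ is the orbit $Z$ of $\mc C$. As $M(\delta)\subseteq k[X_{\mc C}]$, its residues lie in $k(Z)$, and the bundle descends as in (ii). Finally, choose finitely many $g_j\in A$ of degree $0$ whose residues generate $K_v$, and a fan on whose cones the functions $v'\mapsto v'(g_j)$ are linear. They vanish on $\mc C$, so $g_j\in k[X_{\mc C}]$ and $k(Z)=K_v$.
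\end{proof}

\begin{lem}\label{lem.finite}
Let $v$ be generic. Let $\ov M\subseteq R_v=\bigoplus_{\delta\ge0}R_v(\delta)$ be the graded subalgebra formed by the residues of the $M(\delta)$.
\begin{enumerate}[{\rm(i)}]
\item $R_v$ is a finite $\ov M$-module.
\item Every homogeneous element of $R_v$ has a $q$-th power in $\ov M$.
\item There is $\delta_1\ge0$ with $R_v(\delta)\subseteq\ov A_v(\delta+\delta_1)$ for all $\delta\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\ov M(\delta)$ is nonzero and $G$-stable, so it generates $\mc O(\ov\delta)$. Therefore the total space of $\bigoplus_D\mc O(-\ov D)$, whose ring of functions is $R_v$, is proper over $\prod_D\ov M(D)^*$. This gives (i).

In the Stein factorisation $Y_v\to Y'\to Y''$ of the morphism defined by $\ov M(\delta)$, with $Y''$ the image, the second map is a finite map of complete homogeneous spaces. So it is purely inseparable. For large $q$ the $q$-th power of an element of $R_v(\delta)$ thus lies in $H^0(Y'',\mc O(q))=\ov M(\delta)^q$. This gives (ii).

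The ring $\bigoplus_\delta\ov A_v(\delta)$ lies between $\ov M$ and $R_v$ and has the same fraction field as $R_v$. So the conductor is a nonzero graded $G$-stable ideal. It contains a homogeneous $B$-semi-invariant, that is, the element $1\in R_v(\delta_1)$ for some $\delta_1$. This gives (iii).
\end{proof}

Let $\ov y_1,\dots,\ov y_m$ be $T$-semi-invariant coordinates on the big cell of $Y_{v_0}$. By Lemma~\ref{lem.finite}(iii) they are the residues at $v_0$ of $T$-semi-invariants $y_i\in A$.

\begin{lem}\label{lem.basis}
For any such $y_i$, the monomials $y^bf_\lambda$ with $b\in\mb N^m$ and $\lambda\in\Lambda$ form a basis of $A$. The value of $v_0$ on an element of $A$ is the minimum of $\la v_0,\lambda\ra$ over the monomials occurring in it.
\end{lem}

\begin{proof}
Linear independence and the formula for $v_0$ hold because the $\ov y_i$ are algebraically independent and $v_0$ is generic. Let $0\ne f\in A$ have $T$-weight $\chi$. Then $\lambda=\deg_{v_0}f$ lies in $\Lambda$ by \eqref{eq.top}. The residue of $f/f_\lambda$ is a polynomial $F(\ov y)$ of weight $\chi-\lambda$, so $\lambda-\chi$ is a sum of positive roots. Replacing $f$ by $f-F(y)f_\lambda$ gives zero or decreases $h(\lambda)$. Only finitely many sums of positive roots have $h$ below a given bound, so the process stops.
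\end{proof}

In particular $\dim G/H=m+r$. Let $t_1,\dots,t_r$ be the $f_\lambda$ for a basis of $\Lambda$. From now on $\theta$ is the form \eqref{eq.form} and $\Phi=\Phi_\theta$. The form $\theta$ has no zeros or poles on $B\cdot x$, so it is $B$-semi-invariant. Its weight is $-\kappa_{Y_{v_0}}$, and this determines it up to a scalar. We write its divisor on $G/H$ as
$$(\theta)=-\delta_0,\qquad\delta_0=\sum_Da_DD.$$

\begin{lem}\label{lem.cartier}
Let $v$ be generic with $\kappa_{Y_v}=\kappa_{Y_{v_0}}$. Then $\Phi$ respects $v$, and it induces on $K_v$ the map $\Phi_{\ov\theta}$ of a $B$-semi-invariant form $\ov\theta\ne0$ on $Y_v$.
\end{lem}

\begin{proof}
Choose $y'_1,\dots,y'_m\in K$ lifting coordinates on the big cell of $Y_v$, and $t'_1,\dots,t'_r$ whose degrees form a basis of $\deg_v(K^\times)$. For exponents in $[0,p-1]$ and $c_{ab}\in K$ we have
$$v\Big(\sum c_{ab}^p\,y'^{\,b}t'^{\,a}\Big)=\min_{a,b}\big(p\,v(c_{ab})+v(t'^{\,a})\big).$$
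Indeed, different $a$ give different values, and the residues of the $y'^{\,b}$ are independent over $K_v^p$. As $[K:K^p]=p^{m+r}$, we have a $p$-basis. Let $\eta$ be its form \eqref{eq.form}. The formula shows that $\Phi_\eta$ respects $v$ and induces a nonzero map on $K_v$.

Write $\theta=u\eta$, so that $\Phi=\Phi_\eta(u^{1-p}\,\cdot)$. Put $\lambda=\deg_vu^{p-1}$ and take $w$ as in Lemma~\ref{lem.residue}(i). Then $\Phi(w\,\cdot)$ respects $v$. The induced map is a nonzero $B$-semi-invariant rational section of $\omega_{Y_v}^{1-p}$ of weight $(p-1)\kappa_{Y_{v_0}}+\lambda$. Any such section has weight $(p-1)\kappa_{Y_v}$. So $\lambda=0$, and we can take $w=1$.
\end{proof}

We can now state our conditions. In (C3), $\nu$ is the function attached to $Y$.

\smallskip
\begin{enumerate}[({\rm C}1)]
\item The closed orbits of all complete toroidal $G/H$-embeddings are isomorphic, as $G$-varieties, to one variety $Y$.
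\item $Y$ is Frobenius split (see Proposition~\ref{prop.flags}).
\item If a simple root $\alpha$ moves two colours $D,D'$, then $q_{D,\alpha}=q_{D',\alpha}=p^{\nu(\alpha)}$.
\end{enumerate}
\smallskip

Under (C1) all $Y_v$ are isomorphic to $Y$, by Lemma~\ref{lem.residue}(iv). So $\Phi$ respects every $v\in\mc V_{\mb R}$. We then take residues at $v_0$, write $R(\delta)=R_{v_0}(\delta)$, and let $\ov\Phi$ be the map induced by $\Phi$ on $k(Y)$.

\begin{lem}\label{lem.positive}
Assume (C1) and (C2). Then $a_D>0$ if $D$ is not paired, and $a_D\le1$ if $D$ is paired. Condition (C3) holds if and only if all $a_D$ are positive.
\end{lem}

\begin{proof}
The weights $\kappa_Y$ and $\mu(\delta_0)$ differ by a character of $G$. So for each simple root $\alpha$ of $R_uP$ we have
$$\sum_Da_D\la\mu(D),\alpha^\vee\ra=\la\kappa_Y,\alpha^\vee\ra>0 .$$
This proves the first claim.

Let $D$ be paired and let $\delta$ be the sum of the other colours. The support of $\ov\delta$ is the whole complement of the big cell, so $(\ov y_1\cdots\ov y_m)^{q-1}\in R(n\delta)$ for some $n$. By Lemma~\ref{lem.finite}(iii) it is the residue of some $f\in A(n\delta+\delta_1)$. Then $\ord_Df$ is bounded below independently of $e$. So for large $e$ the form $\Phi^e(f)\theta=C^e(f\theta)$ has at most a simple pole along $D$. But $\Phi^e(f)\in A$ has nonzero residue, so $\ord_D\Phi^e(f)\le0$ by \eqref{eq.ord}. Hence $a_D\le1$.

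Let $\alpha$ move $D$ and $D'$. As $\alpha\in\Lambda_{\mb Q}$, it is orthogonal to the roots of the Levi subgroup of $P$, by \eqref{eq.weights}. So the corresponding factor of $Y$ does not come from $Q_1$ or $Q_2$. It is a flag variety of an isogenous group, and the orthogonality gives $\la\kappa_Y,\alpha^\vee\ra=2p^{\nu(\alpha)}$. Thus
$$a_Dq_{D,\alpha}+a_{D'}q_{D',\alpha}=2p^{\nu(\alpha)},$$
where $p^{\nu(\alpha)}$ divides $q_{D,\alpha}$ and $q_{D',\alpha}$. If $a_D,a_{D'}>0$, we get (C3). Conversely, (C3) gives $a_D+a_{D'}=2$, so $a_D=a_{D'}=1$.
\end{proof}

\section{The splitting criterion and rational resolutions}\label{s.main}
The following proposition takes the place of Tange's assumption (B1).

\begin{prop}\label{prop.lift}
Assume (C1)--(C3) and let $\delta\ge0$.
\begin{enumerate}[{\rm(i)}]
\item The residue map $M(\delta)\to R(\delta)$ is surjective.
\item For all large $e$ there is $u\in M((q-1)\delta_0-\delta)$ with $\Phi^e(u)=1$.
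\item There is $s\in M(\delta_0)$ with $\Phi(s^{p-1})=1$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem.positive}, $(q-1)\delta_0-\delta\ge0$ for large $e$. Also $\ov\delta_0=-(\ov\theta)$, which is ample. We first show:
\begin{equation}\label{eq.onY}
\text{for all large $e$ there is $g_1\in R((q-1)\delta_0-\delta)$ with $\ov\Phi{}^e(g_1)=1$.}
\end{equation}
The map $\ov\Phi{}^e:R((q-1)\delta_0)=H^0(Y,\omega_Y^{1-q})\to k$ is nonzero by (C2), and its kernel is $G$-stable. The $G$-module $W$ generated by $1\in R(\delta)$ generates $\mc O(\ov\delta)$. By Serre vanishing, $W\cdot R((q-1)\delta_0-\delta)=R((q-1)\delta_0)$ for large $e$. So the kernel cannot contain $1\cdot R((q-1)\delta_0-\delta)$, which proves \eqref{eq.onY}.

(i). Let $v_1,\dots,v_l$ be integer valued valuations which generate the cone $\mc V$. Choose finitely many homogeneous generators $r_j\in R(\gamma_j)$ of $\bigoplus_{\delta'\ge0} R(\delta')$ over $\ov M$, and lift them to $A(\gamma_j+\delta_1)$ by Lemma~\ref{lem.finite}. Choose $c\ge0$ such that $v_i\ge-c$ on all these lifts, for all $i$. Taking combinations with coefficients in the spaces $M(\cdot)$, we see that for \emph{every} $\delta'\ge0$, every element of $R(\delta')$ is the residue of some $f\in A(\delta'+\delta_1)$ with $v_i(f)\ge-c$ for all $i$.

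Now let $g\in R(\delta)$. Take $q>c$ large, and $g_1$ as in \eqref{eq.onY} for the divisor $\delta_1$. Then $g_1g^q$ is the residue of some $f\in A((q-1)\delta_0+q\delta)$ with all $v_i(f)\ge-c$. Put $f'=\Phi^e(f)$. Its residue is $\ov\Phi{}^e(g_1g^q)=g$. On $G/H$ we have $(f\theta)\ge-q(\delta_0+\delta)$, so $(f'\theta)\ge-(\delta_0+\delta)$, that is, $f'\in A(\delta)$. As $\Phi$ respects $v_i$, we have $v_i(f')\ge-c/q>-1$, and hence $v_i(f')\ge0$. By concavity $v(f')\ge0$ for all $v\in\mc V$. So $f'\in M(\delta)$.

(ii). Lift the element $g_1$ of \eqref{eq.onY} to $u$ by (i). Then $\Phi^e(u)$ lies in $M(0)=k$ and has residue $1$.

(iii). The variety $Y$ is split by a $(p-1)$-th power. For $p=2$ this is (C2). For odd $p$, $Y$ is a flag variety by Proposition~\ref{prop.flags}, and \cite[Lem.~1.1]{T2} applies. So $\ov\Phi(\ov s^{\,p-1})=1$ for some $\ov s\in R(\delta_0)$. Lift $\ov s$ and argue as in (ii).
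\end{proof}

\begin{thm}\label{thm.criterion}
For any spherical homogeneous space $G/H$ and any $p$, the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item Every $G/H$-embedding is Frobenius split compatibly with all its $G$-stable closed subvarieties.
\item Every embedding of the $(G\times\mb G_m)$-space $G/H\times\mb G_m$ is Frobenius split.
\item $G/H$ has a splitting which respects every $v\in\mc V$.
\item Conditions (C1)--(C3) hold.
\end{enumerate}
\end{thm}

\begin{proof}
(d)$\Rightarrow$(c). Take $\sigma=\Phi(s^{p-1}\,\cdot)$ with $s$ from Proposition~\ref{prop.lift}(iii).

(c)$\Rightarrow$(a). The splitting $\sigma$ preserves the local rings of an embedding $X$ in codimension one, so it splits $X$. An irreducible $G$-stable closed subvariety is the centre of some $v\in\mc V$. Its ideal is given by $v>0$, so it is preserved by $\sigma$.

(c)$\Rightarrow$(b). Let $t$ be the coordinate on $\mb G_m$. Extend $\sigma$ by sending $ft^a$ to $\sigma(f)t^{a/p}$ if $p\mid a$, and to $0$ otherwise. The invariant valuations of $K(t)$ have the form $\sum g_at^a\mapsto\min_a(v(g_a)+ca)$ with $v\in\mc V$ and $c\in\mb Q$. They are all respected, so the previous step applies.

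(a) or (b)$\Rightarrow$(c). Let $F\subseteq\mc V$ be a finite set of valuations with value group $\mb Z$. We claim that some splitting of $G/H$ respects all $v\in F$. Under (a), use the embedding whose fan consists of their rays. Under (b), use the embedding given by the rays of the valuations $w_v(\sum g_at^a)=\min_a(p\,v(g_a)+a)$, $v\in F$. Let $\psi$ split it, and for $f\in K$ let $\sigma(f)$ be the constant term of $\psi(f)\in K[t^{\pm1}]$. Then $\sigma$ splits $G/H$. If $v(f)>0$, then $w_v(ft^{-p})\ge0$, so $w_v(\psi(f)t^{-1})\ge0$, so $v(\sigma f)>0$. This proves the claim.

Let $E_F$ be the space of $p^{-1}$-linear endomorphisms of $\mc O_{G/H}$ that respect all $v\in F$. It is finite dimensional once $F$ contains the boundary valuations of a complete embedding. Choose $F$ with $\dim E_F$ minimal. Enlarging $F$ does not change $E_F$, so a splitting in $E_F$ satisfies (c).

(c)$\Rightarrow$(d). The splitting $\sigma$ respects all of $\mc V_{\mb R}$, and $\sigma^e$ maps $M(q\delta)$ to $M(\delta)$. Let $v$ be generic, $\delta\ge0$ and $g\in R_v(\delta)$. By Lemma~\ref{lem.finite}(ii), some $g^q$ is the residue of an $f\in M(q\delta)$. Then $\sigma^e(f)$ has residue $g$. So
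\begin{equation}\label{eq.onto}
M(\delta)\to R_v(\delta)\text{ is surjective for all generic $v$ and all $\delta\ge0$.}
\end{equation}
By Lemma~\ref{lem.residue}(iii), $Y_v$ is independent of $v$. By Lemma~\ref{lem.residue}(iv), it equals every closed orbit of every complete toroidal embedding. This is (C1), and (C2) follows from (a).

By Lemma~\ref{lem.positive} it remains to show that $a_D\ge1$ for a paired colour $D$. With $\delta$ the sum of the other colours, all $\ov y_i$ lie in some $R(n\delta)$. By \eqref{eq.onto} we can take $y_i\in M(n\delta)$, so that $\ord_Dy_i\ge0$. Let $0\ne f\in A$, and let $j$ be the minimum of $\la\rho_D,\lambda\ra$ over the monomials $y^bf_\lambda$ occurring in $f$. Let $f'$ be the sum of the terms where the minimum is attained. Then $\ord_D(f-f')>j$ and $\ord_Df'\ge j$. Also $\ord_Df'\le j$, by \eqref{eq.ord} and Lemma~\ref{lem.basis}. So $\ord_Df=j$. Now $\Phi(y^bf_\lambda)$ is zero or lies in $k[y]f_{\lambda/p}$. Hence $\Phi$ respects $\ord_D$, which means $(p-1)a_D\ge p-1$.
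\end{proof}

The next theorem contains all conclusions of \cite[Thm.~2.1]{T2}. By Theorem~\ref{thm.criterion}, its hypotheses are necessary for (i).

\begin{thm}\label{thm.resolution}
Assume (C1)--(C3). Let $X$ be a $G/H$-embedding and let $Z$ be an irreducible $G$-stable closed subvariety, possibly $X$ itself.
\begin{enumerate}[{\rm(i)}]
\item $X$ is split by a $(p-1)$-th power, compatibly with all $G$-stable closed subvarieties.
\item $Z$ is strongly $F$-regular, hence normal and Cohen--Macaulay. If $X$ is projective, then $Z$ is globally $F$-regular.
\item There is a projective birational $G$-morphism $\pi:\tilde X\to X$, with $\tilde X$ smooth, quasi-projective and toroidal, such that $R\pi_*\mc O_{\tilde X}=\mc O_X$ and $R^i\pi_*\omega_{\tilde X}=0$ for $i>0$.
\item Let $X$ be proper over an affine scheme and $\mc L$ a semi-ample line bundle on $X$. Then $H^i(Z,\mc L)=0$ for $i>0$, and $H^0(X,\mc L)\to H^0(Z,\mc L)$ is surjective.
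\item For every proper morphism $\varphi$ from $X$ to an algebraic scheme, $R^i\varphi_*\mc O_X=0$ for $i>0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i). The splitting used in the proof of Theorem~\ref{thm.criterion} is $(s\theta^{-1})^{p-1}$.

For the rest we need one more splitting. Let $E=\delta+\sum n_iX_i$ be an effective $B$-stable Cartier divisor not containing $Z$, where the $X_i$ are the $G$-stable prime divisors. Take $u$ as in Proposition~\ref{prop.lift}(ii), with $q>n_i$ for all $i$. Then $\tau=\Phi^e(u\,\cdot)$ respects $\mc V$, and
\begin{equation}\label{eq.along}
\tau(1)=1,\qquad\tau(\mc O_X(E))\subseteq\mc O_X,\qquad\tau(\mc I_Z(E))\subseteq\mc I_Z .
\end{equation}
The first inclusion holds on $G/H$ by the choice of $u$, and along $X_i$ because $-n_i/q>-1$. For the second, take $v\in\mc V$ with centre $Z$. It is positive on local sections of $\mc I_Z(E)$, since $Z\not\subseteq E$.

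(ii). By \cite{Sum}, $X$ is covered by $G$-stable open subsets of projective embeddings, so let $X$ be projective. The variety $Z$ has an open $B$-orbit $Z^\circ$. In an equivariant homogeneous coordinate ring of $Z$, choose a $B$-semi-invariant of positive degree vanishing on $Z\setminus Z^\circ$, and lift a power of it to a $B$-semi-invariant on $X$. Its divisor $E$ is ample and $Z\setminus E=Z^\circ$. Let $S=\bigoplus_{n\ge0}H^0(Z,\mc O(nE))$ and let $s_E\in S_1$ be the canonical section. Then $S[1/s_E]=k[Z^\circ][s_E^{\pm1}]$ is regular. By \eqref{eq.along}, $\tau$ induces maps $S_{qn+1}\to S_n$. Extended by zero, they form a $q^{-1}$-linear endomorphism of $S$ sending $s_E$ to $1$. So $S$ is strongly $F$-regular.

(iii). Choose the $y_i$ in some $M(\delta)$. By Lemma~\ref{lem.residue}(iii), their residues are algebraically independent at every generic $v$. So the formula for $v_0$ in Lemma~\ref{lem.basis} holds for every generic $v$, and by continuity for every $v\in\mc V$. Hence the charts of any toroidal embedding are
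$$X_{\mc C}\cong\mb A^m\times\Spec k[\mc C^\vee\cap\Lambda].$$
By the equivariant Chow lemma \cite{Sum}, some quasi-projective embedding is projective over $X$. Let $N$ be generated by $1\in A(\sum_DD)$, and normalise the graph of the rational map from this embedding to $\mb P(N^*)$. The result is toroidal, because the divisor of the section $1$ contains all colours and no $G$-orbit. A smooth projective subdivision of its fan gives $\tilde X$. Indeed, smoothness, and relative ampleness of the boundary divisor defining the subdivision, can be checked on the charts above.

Choose an irreducible $G$-stable closed $\tilde Z\subseteq\tilde X$ with image $Z$. As in (ii), there is an ample effective $B$-stable divisor $E$ on $\tilde X$ not containing $\tilde Z$. Let $\mc I$ be $\mc O_{\tilde X}$ or $\mc I_{\tilde Z}$. Let $W\subseteq\tilde X$ be open and proper over an affine scheme, and let $\mc N$ be semi-ample on $W$. By \eqref{eq.along} and (i) there are injections
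$$H^i(W,\mc I\ot\mc N)\hookrightarrow H^i(W,\mc I\ot\mc N^q(E))\hookrightarrow H^i\big(W,\mc I\ot(\mc N^q(E))^{p^n}\big)$$
for all $n$. As $\mc N^q(E)$ is ample, we get
\begin{equation}\label{eq.vanish}
H^i(W,\mc I\ot\mc N)=0\qquad(i>0).
\end{equation}
Applied over the affine open subsets of $X$, this gives $R\pi_*\mc O_{\tilde X}=\mc O_X$ and $R\pi_*\mc I_{\tilde Z}=\mc I_Z$. Since $X$ is Cohen--Macaulay, Grothendieck duality gives $R\pi_*\omega_{\tilde X}=\omega_X$.

(iv). Take $W=\tilde X$ and $\mc N=\pi^*\mc L$ in \eqref{eq.vanish}. By the projection formula, $\mc L$ and $\mc I_Z\ot\mc L$ have no higher cohomology on $X$. Both claims follow.

(v). Apply \eqref{eq.vanish} to the inverse images of affine open sets under $\varphi\circ\pi$.
\end{proof}

Recall that a splitting is \emph{$B$-canonical} if it is $T$-invariant and is annihilated by $e_\alpha^{(j)}$ for all simple $\alpha$ and $j\ge p$.

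\begin{thm}\label{thm.canonical}
Every $G/H$-embedding has a $B$-canonical splitting compatible with all its $G$-stable closed subvarieties if and only if (C1) and (C3) hold with $Y=G/P^-$.
\end{thm}

\begin{proof}
Suppose such splittings exist. Then (C1)--(C3) hold and $Y$ is $B$-canonically split. By Mathieu's theorem \cite[Thm.~4.2.13]{BK}, the nonzero submodule $R(\delta)$ of $\nabla(\mu(\delta))$ has a good filtration, so the two are equal. Hence $k(Y)=k(G/P^-)$.

Conversely, let $\delta\ge0$ and filter $M(\delta)$ by the values of $v_0$. By \eqref{eq.top}, the quotient in degree $\lambda$ is zero unless $f_\lambda\in M(\delta)$. In that case put $\delta'=\delta+(f_\lambda)\ge0$. Division by $f_\lambda$ embeds the quotient in $R(\delta')=\nabla(\mu(\delta'))$, up to a character of $G$. This map is onto by Proposition~\ref{prop.lift}(i), since $f_\lambda M(\delta')\subseteq M(\delta)$. So the kernel of $M(\delta)\to R(\delta)$ has a good filtration.

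We finish with the argument of \cite[Thm.~2.2]{T2}. View $M((p-1)\delta_0)$ as a submodule of $H^0(G/H,\omega^{1-p})$. Let ${\rm St}$ be the Steinberg module, with lowest and highest weight vectors $w_-$ and $w_+$. The canonical splitting of $Y$ is the image of $w_-\ot w_+$ under a $G$-map ${\rm St}\ot{\rm St}\to H^0(Y,\omega_Y^{1-p})$, see \cite[Lem.~4.1.6, Thm.~4.1.15]{BK}. As ${\rm St}\ot{\rm St}$ has a Weyl filtration, this map lifts to $M((p-1)\delta_0)$, by \cite[II.4.13, II.4.21]{Jan}. Let $u$ be the image of $w_-\ot w_+$ under the lift. Then $\Phi(u)\in M(0)$ has residue $1$. So $\Phi(u\,\cdot)$ is a $B$-canonical splitting which respects $\mc V$, and it extends to all embeddings as before.
\end{proof}

We now compare with the assumptions of \cite{T2}. They concern a subgroup scheme $H_{\rm a}\supseteq H$, and are as follows.
\begin{enumerate}
\item[(A1)] $H_{\rm a}=T_1H$ for a subgroup scheme $T_1\subseteq T$ normalising $H$.
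\item[(A2)] $G/H_{\rm a}$ has a wonderful compactification $\bf X$ satisfying the local structure theorem.
\item[(A3)] $\omega_{\bf X}^{-1}$ has a $B$-semi-invariant section of weight $2\rho_P$ which vanishes on all colours, and to order one on the boundary $\partial\bf X$.
\item[(A4)] $\omega_{G/H}$ is equivariantly isomorphic to the pull-back of $\omega_{G/H_{\rm a}}$.
\item[(B1)] Sections of $\omega_{\bf X}(\partial{\bf X})^{-1}$ restrict surjectively to the closed orbit.
\item[(B2)] The same holds for $\omega_{\bf X}(\partial{\bf X})^{1-p}$, and the kernel has a good filtration.
\end{enumerate}

\begin{cornn}
Assumptions (A1)--(A3) imply (A4), (B1), (B2) and the conditions of Theorem~\ref{thm.canonical}.
\end{cornn}

\begin{proof}
By \cite[Sect.~1.2]{T2}, (A1) and (A2) give (C1) with $Y=G/P^-$, for both $G/H$ and $G/H_{\rm a}$. The map $G/H\to G/H_{\rm a}$ is a torsor under the diagonalisable group scheme $H_{\rm a}/H$, whose action commutes with $G$. So its relative dualising sheaf is equivariantly trivial, which is (A4). As $BH_{\rm a}=BH$, the section in (A3) pulls back to one that vanishes on all colours of $G/H$. By Lemma~\ref{lem.positive}, (C3) holds for both spaces. The restriction maps in (B1) and (B2) are the residue maps on $M(\delta_0)$ and $M((p-1)\delta_0)$ for $G/H_{\rm a}$. We have seen that these are onto and that their kernels have good filtrations.
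\end{proof}

Since (A1)--(A4) are preserved by parabolic induction \cite[Sect.~4]{T2}, so is (B1) in their presence. This settles the question in \cite[Rem.~4.1]{T2}.

\section{Odd characteristic}\label{s.odd}
In this section $p$ is odd. We first show that Theorems~\ref{thm.criterion} and~\ref{thm.canonical} then differ only by an isogeny.

\begin{lem}\label{lem.kernel}
Let $\xi:G\to G'$ be an isogeny without central factor. If $\ker\xi\subseteq Q_{v_0}$, then $\ker\xi$ acts trivially on $G/H$.
\end{lem}

\begin{proof}
Let $n_\beta$ be the order of $U_\beta\cap\ker\xi$, and let $X'\subseteq X(T)$ be the character group of $\xi(T)$. A weight lies in $X'$ if and only if its pairing with $\beta^\vee$ is divisible by $n_\beta$ for all simple roots $\beta$, or equivalently for all roots. So $X'$ contains the $\mu(D)$, since $\mc L(\mu(D))$ descends to $Y_{v_0}$. It contains $\Lambda$ by \eqref{eq.weights}. It contains the roots $n_\beta\beta$ of $G'$, hence the weights of the $y_i$. By Lemma~\ref{lem.basis} it contains all weights of all $A(\delta)$.

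For $0<j<n_\beta$ we have $j\beta\notin X'$, because $n_\beta\nmid2j$. So $e_\beta^{(j)}$ acts as zero on $A(\delta)$. Thus $T\cap\ker\xi$ and all $U_\beta\cap\ker\xi$ act trivially on $A(\delta)$, and they generate $\ker\xi$. Finally, a finite dimensional submodule of some $A(\delta)$ embeds $G/H$ in a projective space.
\end{proof}

\begin{thm}\label{thm.isogeny}
For odd $p$, conditions (C1)--(C3) hold if and only if the action on $G/H$ factors through an isogeny $G\to G'$ without central factor such that the conditions of Theorem~\ref{thm.canonical} hold for $G'$.
\end{thm}

\begin{proof}
If the action factors through $G'$, then $G$ and $G'$ have the same embeddings and the same stable subvarieties. So (C1)--(C3) hold for $G$ if and only if they hold for $G'$, by Theorem~\ref{thm.criterion}. If they hold, Proposition~\ref{prop.flags} gives an isogeny $\xi$ with $\ker\xi\subseteq Q_{v_0}$ and $Q_{v_0}/\ker\xi$ reduced. Now apply Lemma~\ref{lem.kernel}.
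\end{proof}

\begin{lem}\label{lem.sl2}
Let $\alpha$ be a simple root such that $p$ divides $\la\mu(D),\alpha^\vee\ra$ for all $D$. Then there is no $y\in A$ of $T$-weight $-\alpha$ such that $e_\alpha y=1$ and all other $e_\beta^{(j)}$, $\beta>0$, $j>0$, annihilate $y$.
\end{lem}

\begin{proof}
Suppose there is. By \eqref{eq.weights}, $p$ divides $\la\lambda,\alpha^\vee\ra$ for all $\lambda\in\Lambda$. The function $y$ is $R_uP_\alpha$-invariant and $U_\alpha$ acts on it by translations, so $A^{R_uP_\alpha}=A^U[y]$. The derivation $e_{-\alpha}$ preserves this ring. Put $z=e_{-\alpha}y+y^2$. Then $e_\alpha z=-2y+2y=0$, and by its weight $z$ is a combination of monomials $y^jf_{(j-2)\alpha}$. For a monomial that occurs we have $p\mid j$, as $e_\alpha z=0$, and $p\mid2(j-2)$, as $(j-2)\alpha\in\Lambda$. This is impossible, so $e_{-\alpha}y=-y^2$.

Let $\delta\ge0$ be the polar divisor of $y$ on $G/H$. In $A(\delta)$ the vector $e_{-\alpha}*1$ is $U$-invariant, because $p\mid\la\mu(\delta),\alpha^\vee\ra$. Since $-\alpha\notin\Lambda$, it is zero. By the Leibniz rule $-y^2=e_{-\alpha}*y\in A(\delta)$, so $\delta=0$. Now $ky+k$ is a $B$-submodule of $k[G/H]$. The $G$-module it generates has all weights $\le0$, and $-\alpha$ is one of them. This contradicts Weyl group symmetry.
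\end{proof}

In the next theorem $(D,\alpha)$ runs over the pairs such that $\alpha$ moves $D$. Recall that $q_{D,\alpha}$ is, for odd $p$, the largest power of $p$ dividing $\la\mu(D),\alpha^\vee\ra$.

\begin{thm}\label{thm.numerical}
Let $p\ge5$.
\begin{enumerate}[{\rm(i)}]
\item The conditions of Theorem~\ref{thm.canonical} hold if and only if all $q_{D,\alpha}$ equal $1$.
\item The conditions of Theorem~\ref{thm.criterion} hold if and only if $q_{D,\alpha}$ depends only on the connected component of the Dynkin diagram containing $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
(i). Suppose all $q_{D,\alpha}=1$, and let $Z$ be a closed orbit of a complete toroidal embedding. The bundles $\mc L(\mu(D))$ descend to $Z$, so its function $\nu$ vanishes on the simple roots of $R_uP$. As $p\ge5$, this gives $Z=G/P^-$. So (C1) and (C3) hold.

Conversely, assume these conditions with $Y=G/P^-$. If $\alpha$ moves two colours, then $q_{D,\alpha}=1$ by (C3). Let $\alpha$ move only $D$. Lift the coordinate of weight $-\alpha$ on the big cell to a $T$-semi-invariant $y$ in some $M(\delta)$. Apply \eqref{eq.top} with a homomorphism $h$ for which $\alpha$ is the smallest positive root. It shows that $e_\beta^{(j)}y=0$ for $\beta>0$, $j>0$, $(\beta,j)\ne(\alpha,1)$, and that $e_\alpha y$ is constant. The constant is nonzero, since the residue of $y$ is not $U$-invariant. By Lemma~\ref{lem.sl2}, $q_{D,\alpha}=1$.

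(ii). For $p\ge5$ an isogeny without central factor is a power of Frobenius on each simple factor, and it multiplies the $q_{D,\alpha}$ of that factor by the corresponding power of $p$. So necessity follows from Theorem~\ref{thm.isogeny} and (i).

For sufficiency, suppose the common value for a simple factor $G_i$ is larger than $1$. We claim that $\nu(\alpha)\ge1$ for $Y_{v_0}$ and every simple root $\alpha$ of $G_i$ in $R_uP$. If not, one of the functions $y_1,\dots,y_m$, say $y$, has weight $-\alpha$. Let $z=e_\beta^{(j)}y\ne0$ with $\beta>0$ and $j>0$. Then $v_0(z)\ge0$. So every monomial $y^bf_\lambda$ of $z$ has $h(\lambda)\le0$, and $\lambda=j\beta-\alpha+\gamma$, where $-\gamma$ is the weight of $y^b$. Since $h(\alpha)<2$ and $h>1$ on positive roots, we get that $j=1$, $b=0$, $\beta$ is simple and $\beta-\alpha\in\Lambda$.

By \eqref{eq.weights}, the pairings of $\beta-\alpha$ with the coroots of $G_i$ are divisible by $p$. If $\beta\ne\alpha$, then $\la\beta-\alpha,\alpha^\vee\ra\in\{-2,-3,-4,-5\}$. This forces $p=5$ and type $G_2$, where $\la\beta-\alpha,\beta^\vee\ra=3$ gives a contradiction. So $\beta=\alpha$ and $z$ is constant. As $y$ is not $U$-invariant, this contradicts Lemma~\ref{lem.sl2}, and the claim is proved.

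It follows that $Q_{v_0}$ contains the Frobenius kernel of $G_i$, which acts trivially on $G/H$ by Lemma~\ref{lem.kernel}. Passing to the quotient group divides the common value by $p$. By induction we arrive at (i).
\end{proof}

\section{Examples}\label{s.examples}
\noindent1. Let $p\ge5$ and let $H$ be the graph of the $e$-th power of Frobenius in $\SL_2\times\SL_2$, with $e\ge1$. There is one colour, with degrees $1$ and $q$ on the two factors, so Theorem~\ref{thm.resolution} applies. The conditions of Theorem~\ref{thm.canonical} fail, and hence so do (A1)--(A3) taken together. On the other hand, Knop gives a smooth connected solvable subgroup of $\SL_3$ for which both $1$ and $q$ occur among the $q_{D,\alpha}$. For it the criterion fails. The degrees in both cases are computed in \cite[Sect.~2]{K2}.

\smallskip
\noindent2. Let $\SL_2$ act on $\mb P^1\times\mb P^1$, naturally on the first factor and through Frobenius on the second. This is a projective version of Brion's example in \cite[Rem.~1.1.3]{T2}. It is wonderful of rank one, and its closed orbit is the graph of Frobenius, which is $G/B^-$. On $\mb A^2$ the group $U$ acts by $(a,b)\mapsto(a+s,b+s^p)$, so the local structure theorem holds with slice $a=0$. The two colours have degrees $1$ and $p$. So (C1) and (C2) hold and (C3) fails. By the Corollary, (A1) and (A2) therefore do not imply (A3), which answers a question in \cite[Rem.~1.1.1]{T2}. Both embeddings of this space are split, so the factor $\mb G_m$ in Theorem~\ref{thm.criterion}(b) cannot be omitted.

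\smallskip
\noindent3. Let $p=2$ and $G=\SL_2$. The orbits in $\mb P(\mf{sl}_2)$ are the point of scalar matrices, the conic of nilpotent matrices, and an open spherical orbit with one colour. Blowing up the point gives a complete toroidal embedding. Its closed orbits are the conic $G/B^-$ and the exceptional line, on which $G$ acts through Frobenius. Both are split, but (C1) fails. So Theorem~\ref{thm.numerical}(ii) is false for $p=2$.

\smallskip
\noindent4. Let $p=2$ and let $\SL_2$ act on the projective plane of binary quadratic forms. This is wonderful with one colour, and its closed orbit is the line of squares. So (C1)--(C3) hold. The Frobenius kernel acts trivially on the line but not on the plane. So Theorem~\ref{thm.isogeny} is false for $p=2$.

\smallskip
\noindent5. Let $p=3$ and $G=\SL_3$. The simple roots $\alpha_1,\alpha_2$ have the same differential, so $\mf h={\rm Lie}(B^-)+k(e_{\alpha_1}+e_{\alpha_2})$ is a restricted subalgebra. It is normalised by $U^-=R_uB^-$. Let $H$ be the product of $U^-$ and the height one subgroup scheme with Lie algebra $\mf h$. There are two colours, whose weights are multiples of the fundamental weights $\varpi_i$. These weights are divisible by $3$, since $[\mf h,\mf h]\supseteq{\rm Lie}(T)$. They equal $3\varpi_i$, since cubes of functions on $G/U^-$ descend to $G/H$. So both degrees $q_{D,\alpha}$ are $3$. But the Frobenius kernel of $G$ acts nontrivially. By Theorem~\ref{thm.isogeny} and the necessity part of Theorem~\ref{thm.numerical}(i), whose proof only needs $p$ odd, (C1)--(C3) do not all hold. So Theorem~\ref{thm.numerical}(ii) is false for $p=3$.

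\end{document}
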